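# Minimax rates for sparse logistic regression under network dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the peer effect $\beta$ and an $s$-sparse vector $\theta\in\mathbb R^d$ from one sample of an Ising model with interaction matrix $\beta A$ and field $Z\theta$. Let $F=\|A\|_F^2$. We give an estimator, computed by convex programming, whose error for $\beta$ is $O(F^{-1/2}+s\log(dN)/F)$. Its error for $\theta$ has the additional term $\sqrt{s\log(ed/s)/N}$. We prove matching lower bounds in the high-dimensional regime. The best previous worst-case rate was $\sqrt{s\log(dN)/F}$, obtained by exhaustive search. Our upper bounds hold at any fixed temperature and do not require bounded row sums.

## 1. Setting and results

We observe a design $Z\in\mathbb R^{N\times d}$, with $N\ge2$, and one sample $x\in\{\pm1\}^N$ from
$$\mathbb P(x)\propto\exp\Big(\frac\beta2\,x^\top Ax+x^\top Z\theta\Big).$$
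The known matrix $A\neq0$ is symmetric with zero diagonal. Put
$$m=Ax,\quad h=Z\theta,\quad \ell=\beta m+h,\quad \xi=x-\tanh\ell,\quad a_i=\sum_jA_{ij}^2,\quad F=\sum_ia_i .$$
Then $\mathbb E[\xi_i\mid x_{-i}]=0$. Up to an additive constant, the normalized negative log-pseudolikelihood is
$$L(b,\vartheta)=\frac1N\sum_i\big[\log\cosh(bm_i+(Z\vartheta)_i)-x_i(bm_i+(Z\vartheta)_i)\big].$$
Products and functions of vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean or operator norm.

### 1.1 Previous results

- **Mukherjee, Niu, Halder, Bhattacharya and Michailidis [1]** study the penalized maximum pseudolikelihood (PMPL) estimator, which minimizes $L(b,\vartheta)+\lambda\|\vartheta\|_1$. Their main theorem gives error $O_s(\sqrt{\log d/N})$, with a constant exponential in $s$. It assumes bounded absolute row sums of $A$, $F\gtrsim N$, $d=o(N)$, bounded entries of $Z$ and $\theta$, and $\lambda_{\min}(Z^\top Z/N)\gtrsim1$. For smaller $F$ they obtain $O_s(\sqrt{N\log d}/F)$ when $d=o(F)$. They allow $d\gg N$ only when $\beta$ is known.
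- **Dagan, Daskalakis, Dikkala, Goel and Kandiros [2]** assume bounded row sums and bounded fields. They obtain $\sqrt{d\log N/F}$ without sparsity, and $(N^2s\log d)^{1/6}/\sqrt F$ on an $\ell_1$ ball. Their general, instance-dependent entropy bound gives the worst-case rate $\sqrt{s\log(dN)/F}$ for a search over all supports. Their lower bound is $F^{-1/2}$.
- **Miles and Bhattacharya [3]** debias estimates of functionals of $\theta$ when the interactions are known and the degrees are bounded.
- **Chatterjee [4]** and **Chen, Sen and Wu [5]** bound only $\|A\|$, but estimate one and two scalar parameters respectively. The Hessian condition in [5] is verified for random couplings.

### 1.2 Assumptions

Fix $K\ge1$ and $1\le s\le d$. Unless stated otherwise, $c$, $C$ and $O(\cdot)$ depend only on $K$.

**(A1)** $\|A\|\le1$, $|\beta|\le K$, $\|\theta\|\le K$, and $\theta$ has at most $s$ nonzero entries.

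**(A2)** If $\|v\|_1\le5\sqrt s\|v\|$, then $\|Zv\|_1\ge N\|v\|/K$ and $\|Zv\|\le K\sqrt N\|v\|$.

**(A3)** For every $x$, $\ \sum_{i,j}A_{ij}^2\,\mathbf 1\{|\ell_i|\le K,\ |\ell_j|\le K\}\ge F/2$.

Given (A1) and (A2), condition (A3) holds with a larger $K$ in either of two cases:

- **(a)** $\max_i\sum_j|A_{ij}|\le K$ and $\|h\|_\infty\le K$.
- **(b)** $\max_ia_i\le KF/N$. Since $a_i\le1$, this includes every $A$ with $F\ge N/K$, such as a typical rescaled Sherrington–Kirkpatrick matrix.

In case (a), $\|\ell\|_\infty\le2K^2$. In case (b), $\|\ell\|\le2K^2\sqrt N$, so at most $N/(4K^2)$ indices have $|\ell_i|>4K^3$. The pairs meeting these indices carry weight at most $F/2$.

The hypotheses of [1] imply ours, after rescaling $A$, with $K$ depending on $s$. To check (A2), use $\|Zv\|_1\ge\|Zv\|^2/\|Zv\|_\infty$. For nondegenerate i.i.d. sub-Gaussian rows, (A2) holds with $K$ independent of $s$ once $N\ge Cs\log(2d)$; see Section 7.

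### 1.3 The estimator

Fix a confidence parameter $r\ge1$ and put
$$\varepsilon_\theta=\sqrt{\frac{s\log(ed/s)+r}{N}},\qquad \varepsilon_\beta=\sqrt{\frac rF}+\frac{s\log(dN)}F .$$
Let $C_1,C_2$ be large constants. Define $\vartheta(b,\varepsilon)$ by minimizing $L(b,\cdot)+C_1\varepsilon s^{-1/2}\|\cdot\|_1$, keeping the $s$ coordinates of largest modulus, and projecting onto the Euclidean ball of radius $K$.

1. **Pilot.** Let $\bar\beta$ minimize $\|x-\tanh(bm+Z\vartheta(b,\varepsilon_\theta))\|^2$ over a grid of mesh $N^{-1/2}$ in $[-K,K]$. Put $\bar\theta=\vartheta(\bar\beta,\varepsilon_\theta)$.
2. **Correction.** Put $w_{ij}=1-x_i\tanh\big(\bar\beta(m_i-A_{ij}x_j)+(Z\bar\theta)_i\big)>0$. Let $\hat\beta$ minimize over $[-K,K]$ the convex function
$$M(b)=\sum_{i\ne j}w_{ij}w_{ji}\,e^{-bA_{ij}x_ix_j}.$$
3. **Refit.** Put $\hat\theta=\vartheta(\hat\beta,\varepsilon_\theta+C_2\varepsilon_\beta)$.

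This requires $O(\sqrt N)$ convex programs.

### 1.4 New results

**Theorem 1 (upper bound).** Under (A1)–(A3), with probability at least $1-e^{-r}$,
$$|\hat\beta-\beta|\le C\varepsilon_\beta,\qquad\|\hat\theta-\theta\|\le C(\varepsilon_\theta+\varepsilon_\beta).$$

For example, take a normalized $\sqrt N$-regular graph, so that $F=\sqrt N$, with $s=N^{1/4}$ and $d=N$. The joint bounds of [1] do not apply. Up to logarithms, the rate from [2] is $N^{-1/8}$ and ours is $N^{-1/4}$.

**Theorem 2 (lower bound).** For $K_0\ge1$ and $\kappa>0$ there are $K,c>0$ with the following property. Let $s\ge2$, $s^{2+\kappa}\le d$ and $s\log d\le cN$. Suppose $\|A\|\le1$, $F\ge1$ and $A\succeq-(K_0F/N)I$. Then
$$\inf_{\tilde\beta}\ \sup\ \mathbb P\Big(|\tilde\beta-\beta|\ge c\min\Big\{1,\frac1{\sqrt F}+\frac{s\log d}F\Big\}\Big)\ge\frac14 .$$
If also $A\mathbf1=\mathbf1$, then
$$\inf_{\tilde\theta}\ \sup\ \mathbb P\Big(\|\tilde\theta-\theta\|\ge c\min\Big\{1,\sqrt{\frac{s\log d}N}+\frac1{\sqrt F}+\frac{s\log d}F\Big\}\Big)\ge\frac14 .$$
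The infima are over measurable functions of $(x,Z)$. The suprema are over $(Z,\beta,\theta)$ satisfying (A1)–(A3).

The condition $A\succeq-(K_0F/N)I$ is automatic when $F\ge N/K_0$. For smaller $F$, take $n\le N/2$ disjoint cliques of nearly equal size, normalized so that $A\mathbf1=\mathbf1$. Then $n\le F\le2n$ and the condition holds with $K_0=4$.

Hence, in the range of Theorem 2 and for $d\ge N^\kappa$, **Theorem 1 is minimax optimal up to constants for every order of $F\in[1,N]$.**

We also strengthen the main theorem of [1] for the original estimator. The next result removes both $d=o(N)$ and the row-sum condition.

**Theorem 3 (PMPL).** Assume (A1), (A2), $F\ge N/K$ and $s\log(2d)+r\le cN$. Let $C\varepsilon_\theta\le\lambda\sqrt s\le c$. With probability at least $1-e^{-r}$, the PMPL estimator of $(\beta,\theta)$ exists, has $\ell_2$ error $O(\lambda\sqrt s)$, and has $\ell_1$ error $O(\lambda s)$.

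For centered random covariates, estimating $\theta$ needs no lower bound on $F$.

**Theorem 4 (random designs).** Assume (A1), and either $\max_i\sum_j|A_{ij}|\le K$ or (b). Let the rows of $Z$ be i.i.d. and centered, with sub-Gaussian norm at most $K$ and covariance at least $I/K$. If $s\log(dN)+r\le cN$, then with probability at least $1-e^{-r}$ the pilot, run with a suitably enlarged $K$, satisfies
$$\|\bar\theta-\theta\|\le C\sqrt{(s\log(dN)+r)/N}.$$

For comparison, [2, Theorem 4] treats standard Gaussian rows without sparsity and has squared error $N^{o(1)}\frac dN(1+d\|A\|^2/F)$.

The new estimator needs upper bounds on $K$ and $s$, and we do not track the dependence on $K$. Optimality is meant in the worst case over designs and networks with a given order of $F$.

**Convention.** "With high probability" means with probability at least $1-Ce^{-r}$. Since $r\ge1$, using $r+\log C$ in the probabilistic estimates gives $1-e^{-r}$ and changes only constants.

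## 2. Concentration at every temperature

Let $x^i$ be $x$ with its $i$th spin flipped. Put $D_if(x)=f(x)-f(x^i)$ and $Df=(D_if)_i$. The product rule is
$$D_i(fg)=fD_ig+gD_if-D_if\,D_ig .$$
Write $\mathbb E_fg=\mathbb E[ge^f]/\mathbb Ee^f$. The following lemma is a tilted form of Chatterjee's exchangeable-pair argument [6].

**Lemma 1.** For all $f:\{\pm1\}^N\to\mathbb R$ and $U:\{\pm1\}^N\to\mathbb R^N$,
$$\mathbb E_f\langle\xi,U\rangle\le2\,\mathbb E_f\Big[\|U\|\,\|Df\|+\sum_i|D_iU_i|\Big].$$

*Proof.* Let $\bar U_i$ be the median of $0$, $U_i(x)$ and $U_i(x^i)$. It does not depend on $x_i$, and it satisfies $|\bar U_i|\le|U_i|$ and $|U_i-\bar U_i|\le|D_iU_i|$. Since $|\xi_i|\le2$, replacing $U$ by $\bar U$ costs at most the second term.

Conditional centering gives $\mathbb P(x)\xi_i(x)=-\mathbb P(x^i)\xi_i(x^i)$. Label each pair $\{x,x^i\}$ so that $f(x)\ge f(x^i)$. Its contribution to $\mathbb E[\xi_i\bar U_ie^f]$ is
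$$\mathbb P(x)\xi_i(x)\bar U_i(x)\big(e^{f(x)}-e^{f(x^i)}\big)\le2\,\mathbb P(x)e^{f(x)}|U_i(x)|\,|D_if(x)| .$$
Sum over pairs and over $i$, and apply Cauchy–Schwarz. ∎

**Lemma 2.** Let $S=\langle\xi,U\rangle$ with $D_iU_i=0$ for all $i$, and let $\Gamma(x)\ge0$. Suppose that, for some $C_0\ge1$ and every $f$,
$$\mathbb E_f\big[\|U\|^2+\|DS\|^2+\|D\Gamma\|^2\big]\le C_0\,\mathbb E_f\big[\Gamma+\|Df\|^2\big].$$
Then, for $0<\tau\le1$,
$$\mathbb P\big(|S|>\tau\Gamma+6C_0r/\tau\big)\le2e^{-r}.$$
In particular, if $\Gamma$ is constant, then $|S|=O_{C_0}(\sqrt{r\Gamma}+r)$ with high probability.

*Proof.* Take $f=t(S-\tau\Gamma)$ with $0\le t\le\tau/(6C_0)$. The hypothesis gives $\mathbb E_f\|Df\|^2\le2t^2C_0\,\mathbb E_f[\Gamma+\|Df\|^2]$. Hence
$$\mathbb E_f\|Df\|^2\le4C_0t^2\,\mathbb E_f\Gamma\le\mathbb E_f\Gamma,\qquad\mathbb E_f\|U\|^2\le2C_0\,\mathbb E_f\Gamma .$$
By Lemma 1, $\mathbb E_fS\le6C_0t\,\mathbb E_f\Gamma\le\tau\,\mathbb E_f\Gamma$. Thus $\log\mathbb Ee^{t(S-\tau\Gamma)}$ is nonincreasing on this interval, and it vanishes at $t=0$. Apply Markov's inequality, and repeat with $-U$. ∎

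## 3. Functions of the local fields

Let $B=(A_{ij}^2)$. Its row sums are $a_i\le1$, so $\|B\|\le1$. As in [4], this controls the Taylor remainders below.

An *envelope* is a vector $q_j=Q_j(m_j)$, where each $Q_j:\mathbb R\to[0,C]$ is Lipschitz and $|Q_j'|\le CQ_j$ almost everywhere. Thus $Q_j(y')\le e^{C|y-y'|}Q_j(y)$.

A vector $p_j=\phi_j(x_j,m_j)$ is *local with envelope $q$* if $|\partial_y^n\phi_j(\pm1,y)|\le CQ_j(y)$ for $0\le n\le3$. For example, $\xi$ is local with envelope $\mathbf1$. Write
$$\dot p_j=\partial_y\phi_j(x_j,m_j),\qquad H=\sum_ja_jq_j^2 .$$
By Cauchy–Schwarz, $\|Bq\|^2\le H$. Also $\|aq\|^2\le H$.

Flipping $x_l$ changes $m_j$ by $-2A_{jl}x_l$. Therefore
$$|D_lp_j|\le C(\mathbf1_{j=l}+|A_{jl}|)q_j . \tag{1}$$
For any vector $z$, Taylor's formula gives
$$\langle z,D_lp\rangle=z_lD_lp_l+2x_l\big(A(z\dot p)\big)_l+O\big((B(|z|q))_l\big). \tag{2}$$
Consequently
$$\sum_l\langle z,D_lp\rangle^2\le C\|zq\|^2 . \tag{3}$$
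These estimates are pointwise, so $z$ may depend on $x$.

**Lemma 3.** For every envelope $q$ and every $f$,
$$\mathbb E_f\|q\,A\xi\|^2\le C\,\mathbb E_f[H+\|Df\|^2].$$
If $p_j=\phi_j(m_j)$ is local with envelope $q$, the same bound holds for $\mathbb E_f\|A(\dot p\xi)\|^2$.

*Proof.* Let $y=A\xi$ and $U=A(q^2y)$. Then $\langle\xi,U\rangle=\|qy\|^2$ and $\|U\|\le C\|qy\|$. By (3), $\|Dy_j\|\le C\sqrt{a_j}$. Also
$$|D_i(q_j^2y_j)|\le Cq_j^2\big(|A_{ij}||y_j|+|D_iy_j|\big).$$
It follows that
$$\sum_i|D_iU_i|\le C\sum_jq_j^2(a_j|y_j|+a_j)\le C\big(\sqrt H\,\|qy\|+H\big).$$
Lemma 1 now gives $\mathbb E_f\|qy\|^2\le C\,\mathbb E_f[\|qy\|(\|Df\|+\sqrt H)+H]$. Young's inequality proves the first claim.

For the second, take $U=\dot p\,A^2(\dot p\xi)$. Then $\langle\xi,U\rangle=\|A(\dot p\xi)\|^2$ and $\|U\|\le C\|A(\dot p\xi)\|$. Since $D_i\dot p_i=0$ and $\dot p\xi$ satisfies (1),
$$\sum_i|D_iU_i|\le CH+C\sum_{i,j}q_iq_j|(A^2)_{ij}A_{ij}|\le CH .$$
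The last step uses $2q_iq_j\le q_i^2+q_j^2$ and $\sum_j|(A^2)_{ij}A_{ij}|\le\|A^2e_i\|\|Ae_i\|\le a_i$. Conclude as before. ∎

For a local vector $p$ and $i\ne j$, define
$$p_{j|i}=\phi_j(x_j,m_j-A_{ij}x_i),\qquad\rho_{ij}=\frac{\cosh\ell_i}{\cosh(\ell_i-\beta A_{ij}x_j)} .$$
Neither depends on $x_i$. Set
$$U[p]_i=\sum_{j\ne i}A_{ij}\rho_{ij}p_{j|i},\qquad S[p]=\langle\xi,U[p]\rangle .$$
Thus $D_iU[p]_i=0$.

**Lemma 4.** Pointwise, $\|U[p]\|^2+\|DS[p]\|^2\le C\big(\|Ap\|^2+\|q\,A\xi\|^2+H\big)$.

*Proof.* Fix $x_i,x_j$, and regard $m_i,m_j$ as real variables. Then $\rho_{ij}p_{j|i}=\Psi(A_{ij})$, where
$$\Psi(z)=\frac{\phi_j(x_j,m_j-zx_i)}{\cosh(\beta z)-x_j\sinh(\beta z)\tanh(\beta m_i+h_i)} .$$
For $|z|\le1$ the denominator is at least $e^{-K}$. So all derivatives of $\Psi$ of order at most three in $(z,m_i,m_j)$ are $O(q_j)$.

Let $R_{ij}=\int_0^1\Psi'(tA_{ij})\,dt$ and $G_{ij}=\xi_iR_{ij}$. Then $\rho_{ij}p_{j|i}=p_j+A_{ij}R_{ij}$, which gives
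$$U[p]=Ap+O(Bq),\qquad S[p]=\langle\xi,Ap\rangle+\sum_{i,j}B_{ij}G_{ij}.$$
This proves the bound on $U[p]$. We differentiate the two parts of $S[p]$ separately.

*First part.* The product rule gives
$$D_l\langle\xi,Ap\rangle=\langle Ap,D_l\xi\rangle+\langle A\xi,D_lp\rangle-\langle D_l\xi,AD_lp\rangle .$$
By (3), the first two terms have $\ell_2$ norms over $l$ at most $C\|Ap\|$ and $C\|q\,A\xi\|$.

For the third term, use (1) to write $D_l\xi=2x_le_l+\zeta$ and $D_lp=O(q_l)e_l+\zeta'$, where $\|\zeta\|^2\le Ca_l$ and $\|\zeta'\|^2\le C(Bq^2)_l$. Because $A_{ll}=0$, its square is at most $C\big((Bq^2)_l+a_lq_l^2\big)$. These bounds sum to $O(H)$.

*Second part.* The function $G_{ij}$ and its first two derivatives in $(m_i,m_j)$ are $O(q_j)$. Hence
$$D_lG_{ij}=2x_l\big(A_{il}\partial_{m_i}G_{ij}+A_{jl}\partial_{m_j}G_{ij}\big)+O\big((B_{il}+B_{jl}+\mathbf1_{l=i}+\mathbf1_{l=j})q_j\big).$$
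Put $v=Bq+aq$ and $g_i=\sum_jB_{ij}\,\partial_{m_i}(G_{ij}+G_{ji})$. Then $|g_i|\le Cv_i$ and
$$D_l\sum_{i,j}B_{ij}G_{ij}=2x_l(Ag)_l+O\big((Bv)_l+v_l\big).$$
The squares sum to at most $C\|v\|^2\le CH$. ∎

**Lemma 5.** Let $z\in\mathbb R^N$ be fixed. With high probability,
$$|\langle z,\xi\rangle|\le C\|z\|\sqrt r,\qquad|\langle m,\xi\rangle|\le C(\sqrt{rN}+r),$$
$$|S[\xi]|\le C(\sqrt{rF}+r),\qquad\|A\xi\|^2\le C(F+r).$$

*Proof.* The first three bounds follow from Lemma 2 with constant $\Gamma$.

- For the first, rescale so that $\|z\|^2=r$, take $\Gamma=r$, and use (3).
- For the second, take $\Gamma=N$. We have $\|m\|^2\le N$ and $D_l\langle m,\xi\rangle=\langle m,D_l\xi\rangle+2x_l(A\xi)_l+O(a_l)$, whose squares sum to $O(N)$.
- For the third, take $\Gamma=F$ and use Lemmas 3 and 4 with $q=\mathbf1$.

For the last bound, let $y=A\xi$. Then $D_l\|y\|^2=2\langle Ay,D_l\xi\rangle-\|AD_l\xi\|^2$, and $\|AD_l\xi\|^2\le Ca_l$. So $f=t\|y\|^2$ satisfies $\|Df\|^2\le Ct^2(\|y\|^2+F)$. Lemma 3 yields $\mathbb E_f\|y\|^2\le CF$ for $0\le t\le c$. Integrating in $t$ gives $\mathbb Ee^{c\|y\|^2}\le e^{CF}$, and Markov's inequality finishes the proof. ∎

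## 4. Comparing a candidate with the truth

For $|b|\le K+1$ and $h'\in\mathbb R^N$, put
$$\Delta=b-\beta,\qquad\phi_j(y)=\tanh(by+h_j')-\tanh(\beta y+h_j),\qquad u_j=\phi_j(m_j),$$
and let $\Gamma=\|u\|^2+\Delta^2F$.

Every derivative of $\tanh$ is a polynomial in $\tanh$. Hence $|\phi_j^{(n)}|\le C(|\phi_j|+|\Delta|)$ for $n\le3$. So $u$ is local with envelope $q_j=|u_j|+|\Delta|$, and
$$H\le2\Gamma . \tag{4}$$

**Proposition 6.** For fixed $(b,h')$, with high probability,
$$\Delta^2F+|S[u]|\le C(\|u\|^2+r),\qquad|\langle\xi,u\rangle|\le\tfrac14\|u\|^2+Cr . \tag{5}$$
Assumption (A3) is needed only if $F>r$.

*Proof.* **Concentration.** We have $D_l\Gamma=2\langle u,D_lu\rangle-\|D_lu\|^2$. Since $D_lu_l=0$, (1) gives $\|D_lu\|^2\le C(Bq)_l$. By (3) and (4), $\|D\Gamma\|^2\le C\Gamma$.

The product rule and (1)–(3) also give
$$\|D\langle\xi,u\rangle\|^2\le C\big(\|u\|^2+\|A(\dot u\xi)\|^2+H\big).$$
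By Lemmas 3 and 4, both $\langle\xi,u\rangle$ and $S[u]$ satisfy the hypothesis of Lemma 2. So for each fixed $\tau\in(0,1]$, with high probability,
$$\max\{|\langle\xi,u\rangle|,\ |S[u]|\}\le\tau\Gamma+Cr/\tau . \tag{6}$$

**Identifiability.** We show that $\Delta^2F\le C(\|u\|^2+r)$. Since $|\Delta|\le C$, we may assume $F>r$ and $\|u\|^2\le F$.

Let $\ell'=bm+h'$ and $z=A_{ij}x_i$. The identity $\tanh y-\tanh y'=\sinh(y-y')/(\cosh y\cosh y')$ gives
$$\tanh(\ell_j'-bz)-\tanh(\ell_j-bz)=u_j\big(1+O(|z|)\big).$$
By the mean value theorem, there is therefore $|\zeta_{ij}|\le K+1$ with
$$u_{j|i}=u_j\big(1+O(|A_{ij}|)\big)-\Delta A_{ij}x_i\operatorname{sech}^2(\ell_j-\zeta_{ij}).$$
Since $\rho_{ij}=1+O(|A_{ij}|)$,
$$S[u]=\langle A\xi,u\rangle+O\Big(\sum_ja_j|u_j|\Big)-\Delta\sum_{i,j}B_{ij}\,x_i\xi_i\,\rho_{ij}\operatorname{sech}^2(\ell_j-\zeta_{ij}).$$
Here $x_i\xi_i=1-x_i\tanh\ell_i>0$ and $\rho_{ij}\ge e^{-K}$. Every term in the last sum is nonnegative, and by (A3) the sum is at least $cF$. By (6), Lemma 5 and $\|a\|^2\le F$,
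$$c|\Delta|F\le\tau(\|u\|^2+\Delta^2F)+Cr/\tau+C\|u\|\sqrt F .$$
Choose a small constant $\tau$ to absorb $\tau\Delta^2F$. This leaves $|\Delta|F\le C(\|u\|\sqrt F+r)$, which proves the claim.

Thus $\Gamma\le C(\|u\|^2+r)$. Applying (6) again with a sufficiently small constant $\tau$ gives (5). ∎

**Uniform version.** Put $k=s\log(dN)+r$. Consider all candidates $(b,Z\vartheta)$ with $|b|\le K$, $\|\vartheta\|\le K$ and $\vartheta$ being $s$-sparse. By (A2) and $\|m\|\le\sqrt N$, every quantity in (5) is $CN^3$-Lipschitz in $(b,\vartheta)$ on this set. The set has an $N^{-3}$-net of size $e^{Cs\log(dN)}$. A union bound shows that, with high probability, all these candidates satisfy
$$\Gamma+|S[u]|\le C(\|u\|^2+k),\qquad|\langle\xi,u\rangle|\le\tfrac14\|u\|^2+Ck . \tag{7}$$

## 5. Proof of Theorem 1

### 5.1 The penalized fits

Let $\|g\|_{(s)}$ be the Euclidean norm of the $s$ coordinates of $g$ of largest modulus. We use a version of the standard Lasso argument; see [7, 8].

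**Lemma 7.** Suppose a matrix $\tilde Z$ with $N$ rows satisfies the two inequalities of (A2), with constant $K'$, whenever $\|v\|_1\le3\sqrt\sigma\|v\|$. Let $\|\ell^0\|\le K'\sqrt N$ and
$$G(v)=\frac1N\sum_i\big[\log\cosh(\ell_i^0+(\tilde Zv)_i)-x_i(\tilde Zv)_i\big].$$
Let $\pi$ be convex, with $\pi(0)=0$ and $\pi(v)\ge\|v\|_1-2\sqrt\sigma\|v\|$. Suppose $\lambda>0$ and $4\|\nabla G(0)\|_{(\sigma)}\le\lambda\sqrt\sigma\le c$. Then every $v$ with $G(v)+\lambda\pi(v)\le G(0)$ satisfies
$$\|v\|\le C\lambda\sqrt\sigma,\qquad\|v\|_1\le3\sqrt\sigma\|v\| .$$
The constants depend only on $K'$.

*Proof.* Since $|\langle g,v\rangle|\le\|g\|_{(\sigma)}(\|v\|+\|v\|_1/\sqrt\sigma)$, such a $v$ satisfies
$$0\le G(v)-G(0)-\langle\nabla G(0),v\rangle\le\lambda\big(\tfrac94\sqrt\sigma\|v\|-\tfrac34\|v\|_1\big).$$
This proves the cone inequality.

By the design inequalities and Cauchy–Schwarz, at least $N/(4K'^4)$ indices have $|(\tilde Zv)_i|\ge\|v\|/(2K')$. By Markov's inequality, at least half of them also have $|(\tilde Zv)_i|\le C\|v\|$ and $|\ell_i^0|\le C$. So if $\|v\|\le1$, the middle expression above is at least $c\|v\|^2$, and $\|v\|\le C\lambda\sqrt\sigma<1$.

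The set of such $v$ is convex, contains $0$, and avoids the unit sphere. It therefore lies in the unit ball. ∎

Apply Lemma 5 over $1/2$-nets of the unit spheres of all supports of size $s$. These have at most $\binom ds5^s$ points in total. With high probability,
$$\|Z^\top\xi\|_{(s)}\le CN\varepsilon_\theta . \tag{8}$$
Since $\|\tanh(bm+h)-\tanh\ell\|\le|b-\beta|\sqrt N$, it follows that $\|\nabla_\vartheta L(b,\theta)\|_{(s)}\le C(\varepsilon_\theta+|b-\beta|)$.

Use Lemma 7 with $\tilde Z=Z$, $\ell^0=bm+h$ and $\pi(v)=\|\theta+v\|_1-\|\theta\|_1$. Thresholding at most doubles the distance to $\theta$, and projection does not increase it. Thus, on the event (8), simultaneously for all $|b|\le K$,
$$\|\vartheta(b,\varepsilon)-\theta\|\le C\varepsilon\qquad\text{whenever }\varepsilon\ge\max\{\varepsilon_\theta,|b-\beta|\}. \tag{9}$$
If $\varepsilon$ is too large for Lemma 7, then (9) holds because both vectors have norm at most $K$.

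We now work on the events (7) and (8) and that of Lemma 5.

### 5.2 The pilot

For a candidate $(b,\vartheta)$, (7) gives
$$\|x-\tanh(bm+Z\vartheta)\|^2-\|\xi\|^2=\|u\|^2-2\langle\xi,u\rangle\in\big[\tfrac12\|u\|^2-Ck,\ \tfrac32\|u\|^2+Ck\big].$$
The grid point nearest to $\beta$ is within $N^{-1/2}\le\varepsilon_\theta$ of it. By (9) and (A2), its candidate has $\|u\|^2\le CN\varepsilon_\theta^2\le Ck$. The minimizing candidate therefore also has $\|u\|^2\le Ck$.

For the rest of this section, $u,q,H,\Gamma$ refer to $(\bar\beta,\bar\theta)$. By (4) and (7),
$$\Gamma+H+|S[u]|\le Ck . \tag{10}$$

### 5.3 The correction

We may assume $k\le c_0F$ for a small constant $c_0$. Otherwise $\varepsilon_\beta\ge c$ and the bound on $\hat\beta$ is trivial.

Put $e_{ij}=e^{-\beta A_{ij}x_ix_j}$. The identity $x_i-\tanh y=x_ie^{-x_iy}/\cosh y$ gives
$$e_{ij}\,\xi_{i|j}=\rho_{ij}\,\xi_i .$$
Also $x_iw_{ij}=\xi_{i|j}-u_{i|j}$. Expanding, we obtain the exact formula
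$$-M'(\beta)=S[\xi]-2S[u]+\sum_{i\ne j}A_{ij}e_{ij}\,u_{i|j}u_{j|i}. \tag{11}$$
This formula is the source of the improvement: the term linear in the pilot error is a conditionally centered sum, and (10) bounds it by $Ck$.

Since $u_{j|i}=u_j+O(|A_{ij}|q_j)$ and $e_{ij}=1+O(|A_{ij}|)$, the last sum in (11) equals
$$\langle u,Au\rangle+O\Big(\sum_{i,j}B_{ij}q_iq_j\Big)=O(\|u\|^2+H).$$
By Lemma 5 and (10),
$$|M'(\beta)|\le C(\sqrt{rF}+k).$$

Next, $w_{ij}w_{ji}\ge|\xi_{i|j}||\xi_{j|i}|-C(q_i+q_j)$. So by (A3), for all $|b|\le K$,
$$M''(b)\ge e^{-K}\sum_{i\ne j}B_{ij}w_{ij}w_{ji}\ge cF-C\sqrt{FH}\ge cF/2,$$
provided $c_0$ is small enough.

Optimality gives $M'(\hat\beta)(\hat\beta-\beta)\le0$. Hence
$$|\hat\beta-\beta|\le C(\sqrt{rF}+k)/F\le C_2\varepsilon_\beta,$$
where we used $r\le F$. The bound on $\hat\theta$ follows from (9). ∎

## 6. Proof of Theorem 3

Assumption (A3) holds by (b). We verify Lemma 7 for $\tilde Z=[m,Z]$, with $\sigma=s+1$ and $\ell^0=\ell$.

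Fix $z\in\mathbb R^N$. Apply Proposition 6 with $b=\beta+1$, $h'=h-z$, and confidence parameter a small multiple of $N$. Here $\|u\|^2\le2\|m-z\|_1$ and $F\ge N/K$. So for some $c_1>0$,
$$\mathbb P(\|m-z\|_1<c_1N)\le Ce^{-c_1N}.$$
The columns of $Z$ have norm at most $K\sqrt N$. By Maurey's empirical method [9], the set $\{Zv:\|v\|_1\le20K\sqrt s\}$ is covered by $(2d+1)^{Cs}$ Euclidean balls of radius $c_1\sqrt N/2$. Hence, with high probability,
$$\|m-Zv\|_1\ge c_1N/2\qquad\text{whenever }\|v\|_1\le20K\sqrt s . \tag{12}$$

Let $(\Delta,v)$ be a unit vector with $\ell_1$ norm at most $3\sqrt{s+1}\le4.25\sqrt s$.

- If $|\Delta|\le1/(4K)$, then $\|v\|\ge0.9$. So (A2) applies to $v$ and gives $\|\Delta m+Zv\|_1\ge N/(2K)$.
- If $|\Delta|>1/(4K)$, then (12) applied to $-v/\Delta$ gives $\|\Delta m+Zv\|_1\ge c_1N/(8K)$.

For the upper bound, recall a standard fact. If $v$ is split into blocks $v^0,v^1,\dots$ of $n$ coordinates in decreasing order of modulus, then
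$$\sum_{j\ge1}\|v^j\|\le\|v\|_1/\sqrt n . \tag{13}$$
With $n=s$, this and (A2) give $\|\Delta m+Zv\|\le C\sqrt N$.

The gradient condition of Lemma 7 follows from (8) and the bound on $\langle m,\xi\rangle$ in Lemma 5. The penalty $\pi(\Delta,v)=\|\theta+v\|_1-\|\theta\|_1$ satisfies the required inequality with $\sigma=s+1$. Lemma 7 bounds the whole sublevel set of the objective at the true parameter. This proves existence and both error bounds. ∎

## 7. Random designs

**Lemma 8.** Suppose that, for every fixed unit vector $v$,
$$\mathbb P\big(\|Zv\|_1\ge N/K_1,\ \|Zv\|\le K_1\sqrt N\big)\ge1-2e^{-n},$$
where $n\ge C(K_1)s\log(2d)$. Then, with probability at least $1-2e^{-n/2}$, (A2) holds with a constant depending only on $K_1$.

*Proof.* Let $R$ be a large integer depending on $K_1$. Take a union bound over $1/(4K_1^2)$-nets of the unit spheres of all supports of size $\min(Rs,d)$. The usual net argument gives, for all $Rs$-sparse $v$,
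$$\|Zv\|\le2K_1\sqrt N\|v\|,\qquad\|Zv\|_1\ge N\|v\|/(2K_1).$$
For a unit vector with $\|v\|_1\le5\sqrt s$, (13) with blocks of size $Rs$ gives $\sum_{j\ge1}\|v^j\|\le5/\sqrt R$. The triangle inequality now gives (A2) if $R$ is large enough. ∎

For the designs of Theorem 4, Hölder's inequality gives $\mathbb E|(Zv)_i|\ge c$. Bernstein's inequality then verifies the hypothesis of Lemma 8 with $n=cN$.

**Proof of Theorem 4.** We have just shown that (A2) holds with high probability.

The pilot bound (10) needs (A3) only when $F>r$. Under (b), (A3) is automatic. Under the row-sum condition, choose $C_3$ with $\mathbb P(|h_i|>C_3)\le e^{-8}$. Since $a_i\le1$,
$$\mathbb E\exp\Big(8\sum_ia_i\mathbf1\{|h_i|>C_3\}\Big)\le e^F .$$
So $\sum_ia_i\mathbf1\{|h_i|>C_3\}\le F/4$ except with probability $e^{-F}\le e^{-r}$. This implies (A3) with a larger constant. In all cases, therefore, (10) holds with high probability.

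Fix a small $\eta\le1/4$. Let $V$ be spanned by the eigenvectors of $A$ whose squared eigenvalues exceed $F/(\eta N)$. Then $\dim V\le\eta N$ and $\operatorname{dist}(m,V)\le\sqrt{F/\eta}$.

The true and fitted local fields have norm $O(\sqrt N)$. So both are bounded by a constant $C_\eta$ outside a set $T$ of at most $\eta N$ indices. Outside $T$,
$$|(\bar\beta-\beta)m_i+(Z(\bar\theta-\theta))_i|\le C_\eta|u_i| .$$
By (10),
$$\operatorname{dist}\big(Z(\bar\theta-\theta),\,V+\mathbb R^T\big)\le C_\eta\sqrt k . \tag{14}$$

For a fixed unit vector $v$, the coordinates of $Zv$ are independent, centered and sub-Gaussian, with variance at least $1/K$. Fix $T$ and apply the Hanson–Wright inequality [9] to the projection onto $(V+\mathbb R^T)^\perp$, whose rank is at least $N/2$. This gives
$$\mathbb P\big(\operatorname{dist}(Zv,V+\mathbb R^T)<c_2\sqrt N\big)\le2e^{-c_2N},$$
with $c_2$ independent of $\eta$.

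There are at most $(e/\eta)^{\eta N}\le e^{c_2N/4}$ sets $T$ when $\eta$ is small. Take a union bound over these sets and a constant-mesh net of $2s$-sparse unit vectors, and extend from the net using (A2). With high probability, the distance is at least $c_2\sqrt N\|v\|/2$ for all such $T$ and all $2s$-sparse $v$. Comparing with (14) proves the theorem. ∎

## 8. Proof of Theorem 2

Constants here depend on $K_0$ and $\kappa$. It suffices to prove the lower bound for each term separately.

For the term $s\log d/F$, we show that a sparse covariate effect can imitate a peer effect. The proof combines the Hubbard–Stratonovich identity with the usual second-moment calculation for sparse mixtures. An analogous rate is known in Gaussian graphical models [10].

**The design.** Let $C_*$ be a large constant, and take $c\le1/C_*$. Put
$$\alpha=\min\Big\{1,\frac{\max(K_0F,\ C_*s\log d)}N\Big\},\qquad\Sigma=I+A/\alpha .$$
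Then $\Sigma\succeq0$ has unit diagonal, $\|\Sigma\|\le2/\alpha$, and $\alpha N\ge C_*s\log d$.

Let $Z=[\mathbf1,W]$, where the $d'=d-1$ columns of $W$ are independent $\mathcal N(0,\Sigma)$. Call the law of $W$ $\nu$. For a unit vector $v$, we have $\mathbb E\|Zv\|_1\ge N/2$ and $\mathbb E\|Zv\|\le\sqrt N$. Gaussian concentration gives the hypothesis of Lemma 8 with $K_1=4$ and $n=\alpha N/64$. So (A2) holds, with an absolute constant, on a set $\mathcal G$ with $\nu(\mathcal G)\ge0.99$.

The diagonal of $(I-A)(A+(K_0F/N)I)\succeq0$ shows that $a_i\le K_0F/N$. Thus (b) holds. All parameters used below satisfy $|\beta|,\|\theta\|\le1$, so (A1)–(A3) hold on $\mathcal G$ for a suitable $K$.

**A product measure.** Let $\mu=1/2$ if $A\mathbf1=\mathbf1$, and $\mu=0$ otherwise. Let $P_0$ be the product measure with all means $\mu$. Put $h_0=\operatorname{artanh}\mu$ and $Y=x-\mu\mathbf1$.

Hoeffding's lemma gives $\mathbb E_{P_0}e^{\langle g,Y\rangle}\le e^{\|g\|^2/2}$. Integrating over $g\sim\mathcal N(0,J)$, we obtain for $0\preceq J\preceq I/2$
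$$\log\mathbb E_{P_0}e^{Y^\top JY/2}\le-\tfrac12\log\det(I-J)\le\operatorname{tr}J . \tag{15}$$

**The term $F^{-1/2}$.** A bound of this order also appears in [2]. Fix a design in $\mathcal G$ and put $b=1/(4\sqrt F)$. The measure $P_b\propto e^{bY^\top AY/2}P_0$ is our model with $\beta=b$ and intercept $h_0-\mu b$.

Let $Y'$ be an independent copy of $Y$ under $P_0$. Since $\mathbb E_{P_0}Y^\top AY=0$, decoupling [9] and (15) give
$$\mathrm{KL}(P_0\|P_b)=\log\mathbb E_{P_0}e^{bY^\top AY/2}\le\log\mathbb Ee^{2bY^\top AY'}\le\log\mathbb E_{P_0}e^{2b^2\|AY\|^2}\le4b^2F=\tfrac14 .$$
The total variation distance is therefore below $1/2$. The peer effects differ by $b$ and the intercepts by $\mu b$. Le Cam's two-point argument gives the claim.

**The term $s\log d/F$.** Now put $s'=s-1$ and
$$b=\frac{s'\log\big(1+d'/(10s'^2)\big)}{40\,\alpha N},\qquad J=b\alpha\Sigma=b(A+\alpha I).$$
Since $s^{2+\kappa}\le d$, we have $c\min\{1,s\log d/F\}\le b\le1/40$.

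The measure $P_1\propto e^{Y^\top JY/2}P_0$ is our model with $\beta=b$, intercept $h_0-\mu b(1+\alpha)$, and all other coefficients zero. We compare two joint laws of $(x,W)$.

- Under $\mathbb Q$, the sample $x\sim P_1$ and the matrix $W\sim\nu$ are independent.
- For $T\subset[d']$ of size $s'$, put $\theta_T=\sqrt{b\alpha/s'}\,\mathbf1_T$. Define
$$\mathbb Q'(x,dW,T)\propto P_0(x)\,\nu(dW)\,e^{\langle Y,W\theta_T\rangle}.$$

Under $\mathbb Q'$, given $(W,T)$, the sample follows our model with $\beta=0$ and the $s$-sparse coefficient vector $(h_0,\theta_T)$.

Under $\nu$, $W\theta_T\sim\mathcal N(0,J)$. So the $x$-marginal of $\mathbb Q'$ is exactly $P_1$. Given $x$, the $\mathbb Q'$-density of $W$ with respect to $\nu$ is
$$\mathcal R_x(W)=\mathbb E_T\exp\big(\langle Y,W\theta_T\rangle-Y^\top JY/2\big),$$
where $T$ is uniform. Let $z=Y^\top JY/s'$, and let $T'$ be an independent copy of $T$. Hoeffding's comparison of the hypergeometric and binomial laws gives
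$$\mathbb E_\nu\mathcal R_x^2=\mathbb Ee^{z|T\cap T'|}\le\exp\Big(\frac{s'^2}{d'}(e^z-1)\Big). \tag{16}$$

The function $\Lambda(t)=\log\mathbb E_{P_0}e^{tY^\top JY/2}$ is convex and nonnegative for $t\ge0$. By (15),
$$\mathbb E_{P_1}Y^\top JY=2\Lambda'(1)\le2\Lambda(2)\le4\operatorname{tr}J=4b\alpha N .$$
By Markov's inequality, $z\le\log(1+d'/(10s'^2))$ with $P_1$-probability at least $0.9$. On this event, (16) is at most $e^{0.1}$. The two laws of $(x,W)$ therefore satisfy
$$\mathrm{TV}(\mathbb Q,\mathbb Q')\le0.1+\tfrac12\sqrt{e^{0.1}-1}<0.27 .$$
For any estimator $\tilde\beta$, it follows that
$$\mathbb Q(\mathcal G,\ \tilde\beta\le b/2)+\mathbb Q'(\mathcal G,\ \tilde\beta>b/2)\ge0.99-0.27 .$$
So for some admissible $(Z,\beta,\theta)$, the error is at least $b/2$ with probability at least $0.36$. When $\mu=1/2$, the two intercepts differ by at least $b/2$, and the same argument applies to $\tilde\theta$.

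**The term $\sqrt{s\log d/N}$.** This is the classical bound for independent data. Fix a design in $\mathcal G$ and take $\beta=0$. For $s$-sparse $\theta,\theta'$, the divergence is at most
$$\tfrac12\|Z(\theta-\theta')\|^2\le CN\|\theta-\theta'\|^2 .$$
The $s$-sparse unit vectors contain a $c$-separated set of size $e^{cs\log(d/s)}$. Scale it by a small multiple of $\sqrt{s\log d/N}$ and apply Fano's inequality. When $s\log d$ is bounded, two points suffice. ∎

## Attribution of the correction step

For a single pair of binary variables, the summand of $M'$ is a doubly robust estimating function for a conditional odds ratio, of the kind studied by Chen [11] and by Tchetgen Tchetgen, Robins and Rotnitzky [12]. The exponential loss also resembles interaction screening [13]. Those works use independent samples. Here the function is summed over all pairs of one dependent sample and controlled without sample splitting.
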